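\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheoremstyle{par}{9pt}{9pt}{}{}{\bfseries}{}{.5em}
    {\thmnumber{#2.}\thmnote{ #3.}}
\newtheoremstyle{thm}{9pt}{9pt}{\itshape}{}{\bfseries}{}{.5em}
    {\thmnumber{#2.}\thmname{ #1.}}
\newtheoremstyle{exa}{9pt}{9pt}{}{}{\bfseries}{}{.5em}
    {\thmnumber{#2.}\thmname{ #1.}\thmnote{ #3.}}
\theoremstyle{par}\newtheorem{para}{}[subsection]
\theoremstyle{thm}\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\theoremstyle{exa}\newtheorem{example}[para]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ct}{\operatorname{ct}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The least degree of an equation for border rank\\
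Unbalanced tensors and tensors of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least degree of a non-zero polynomial that vanishes on all
tensors of a given format and of rank at most~$r$.

For tensors of format $a\times b\times c$ with $a\leq b\leq c$, we show that
this degree is of exact order $r^2/a$, as long as $r\geq a^2$ and $r$ lies
between constant multiples of $c\log c$ and of~$ab$. We prove the same for
tensors of any order, with $a$ the product of all but the two largest
dimensions. For balanced tensors of any order, and for forms of any degree, we
obtain a lower bound that is superlinear in~$r$ beyond the range of
flattenings.

The proofs use contents of Young diagrams to show that every polynomial has
large degree along some line of rank one direction.
\end{abstract}

\tableofcontents

\section{Introduction}
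\addtocounter{subsection}{1}

\begin{para}
Let $V=\C^{n_1}\otimes\dots\otimes\C^{n_p}$, where $p\geq3$ and
$n_1\leq\dots\leq n_p$, and let $\sigma_r\subset V$ be the closure of the set
of tensors of rank at most~$r$. This is the cone over the $r$-th secant variety
of the Segre variety, and its points are the tensors of \emph{border rank} at
most~$r$. A lower bound on the border rank of a tensor amounts to a polynomial
that vanishes on~$\sigma_r$ but not at that tensor. For this reason, finding
equations of~$\sigma_r$ is a basic problem of algebraic complexity theory; see
Landsberg~\cite{landsberg}.

The first numerical invariant in this problem is the \emph{least degree}
\[
    D(r)=\min\{\deg f \mid f\in\C[V]\setminus\{0\},\ f|_{\sigma_r}=0\} \ .
\]
The purpose of this paper is to find the order of magnitude of $D(r)$ for
unbalanced formats, and to prove superlinear lower bounds on it for tensors of
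every order.
\end{para}

\begin{para}[Known results]
One always has $D(r)\geq r+1$; see Landsberg and Manivel~\cite{lm}. Equality
holds when $r$ is smaller than both sides of some \emph{flattening}, that is,
of one of the matrices obtained by dividing the factors into two groups, since
the minors of that matrix are then equations.

For $n\times n\times n$ tensors, the equations of Strassen~\cite{strassen} and
the Koszul flattenings of Landsberg and Ottaviani~\cite{lo} apply for $r<2n$.
Efremenko, Garg, Oliveira, and Wigderson~\cite{egow} and
Ga{\l}\k{a}zka~\cite{galazka} showed that rank methods of this kind cannot go
beyond a constant multiple of~$n$. For larger~$r$, counting dimensions gives
equations of polynomial degree, as in Kumar and Volk~\cite{kv}.

Less is known in the other direction. The computations of Hauenstein,
Ikenmeyer, and Landsberg~\cite{hil}, which are partly numerical, give $D(6)=19$
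for the format $4\times4\times4$. Kaski and Micha{\l}ek~\cite{km} related the
absence of equations of low degree to upper bounds on asymptotic rank. We know
of no published lower bound on $D(r)$ that grows faster than linearly in~$r$.
\end{para}

\begin{para}[Unbalanced tensors]
\label{para-intro-unbalanced}
Our main result is Theorem~\ref{thm-main}. For the format $a\times b\times c$
with $a\leq b\leq c$, it gives
\[
    \frac{r^2}{16a}\ \leq\ D(r)\ \leq\ \frac{64r^2}{a}
\]
whenever
\[
    \max\bigl\{a^2,\ 2(b+c)(1+\log ab)\bigr\}\ \leq\ r\ \leq\ \frac{ab}{64} \ .
\]
Away from the ends of this range, the two constants can be replaced by
$1/4-o(1)$ and $\mathrm e+o(1)$. The theorem also applies to tensors of any
order, with $a=n_1\cdots n_{p-2}$.

For example, consider the format $a\times n\times n$ with $a\leq\sqrt n$ and
$a/\log n$ large. The generic rank is of order~$an$. We have $D(r)=r+1$ for
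$r<n$, and $D(r)$ is of order $r^2/a$ from $r$ of order $n\log n$ up to a
constant fraction of the generic rank. In particular, while the rank grows by
a logarithmic factor from~$n-1$, the least degree grows from~$n$ to more
than~$n^{3/2}$.
\end{para}

\begin{para}[Balanced tensors of higher order]
\label{para-intro-balanced}
For $V=(\C^n)^{\otimes p}$, the largest flattening rank is
$n^{\lfloor p/2\rfloor}$. In Theorem~\ref{thm-balanced}, we prove that
\[
    D(r)\ >\ \frac{r}{32}\cdot
    \Bigl(\frac{r}{n^{\lfloor p/2\rfloor}}\Bigr)^{1/(\lceil p/2\rceil-1)}
\]
for all $n,r\geq1$ and $p\geq3$. Thus, for fixed~$p$, once $r$ exceeds the
flattening rank by a power of~$n$, the degree of every equation exceeds~$r$ by
a power of~$n$. A similar bound follows for the border Waring rank of forms of
degree~$p$.
\end{para}

\begin{para}[The width]
We outline the proof of the lower bounds. Define the \emph{width} of a
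polynomial~$f$ to be its largest degree along a line whose direction is a
rank one tensor. If $f$ has width~$k$ and vanishes on~$\sigma_r$, then its
$k$-th derivative in a suitable rank one direction is a non-zero polynomial
vanishing on~$\sigma_{r-1}$. Therefore, it is enough to show that a polynomial
of large degree has large width.

For matrices, this is classical: the width is the number of columns of the
Young diagram in the Cauchy decomposition, as in De~Concini, Eisenbud, and
Procesi~\cite{dep}. Now cut a tensor into $a$~matrices. If $f$ has degree~$m$
and small width, then the diagrams attached to these matrices are tall and
narrow, so their total content is very negative. Nothing prevents this for one
way of cutting the tensor. However, the average of the total content over all
ways of cutting is a combination of contents attached to flattenings of the
whole tensor, and these cannot be very negative. For three factors, the outcome
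is the inequality
\[
    m\leq ak^2+(b+c)k \ .
\]
The bound in \S\ref{para-intro-balanced} comes from a second inequality, which
we prove using Jucys--Murphy elements.
\end{para}

\begin{para}[What is not proved]
Our results do not determine $D(r)$ in all cases. For balanced tensors of fixed
order, our upper bound is of order $r^{p/(p-1)}$, and it matches our lower
bound only when $r$ is a constant fraction of the generic rank. In
\S\ref{para-intro-unbalanced}, we do not know whether the factor $\log ab$ is
needed, and we prove no upper bound for $r>ab/64$. The equations giving the
upper bounds are not explicit, so we obtain no new lower bound on the border
rank of any given tensor.
\end{para}

\begin{para}[Conventions]
\label{para-conventions}
We use the following notation throughout.
\begin{itemize}
    \item
    We write $V=V_1\otimes\dots\otimes V_p$ with $V_i=\C^{n_i}$, and
    $W_i=V_i^*$, $W=V^*$. All these spaces carry their standard Hermitian
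    inner products.
    \item
    For $S\subset[p]=\{1,\dots,p\}$, we write $W_S=\bigotimes_{i\in S}W_i$ and
    \[
        N_S=\min\{\dim W_S,\ \dim W_{[p]\setminus S}\} \ .
    \]
    \item
    We identify homogeneous polynomials of degree~$m$ on~$V$ with symmetric
    tensors in $\Sym^mW\subset W^{\otimes m}$. Since $\sigma_r$ is a cone, its
    ideal is homogeneous. We set $D(r)=\infty$ if $\sigma_r=V$.
    \item
    Logarithms are natural, and $\log^+x=\max\{0,\log x\}$.
\end{itemize}
\end{para}

\section{Symmetric tensors}

This section collects the standard representation theory that we need. See
Fulton and Harris~\cite{fh} and Okounkov and Vershik~\cite{ov} for proofs of
the facts quoted.

\subsection{Contents}

\begin{para}[Contents]
\label{para-contents}
The box in row~$i$ and column~$j$ of a Young diagram has \emph{content} $j-i$.
For a partition~$\lambda$ of~$m$, with conjugate~$\lambda'$, the sum of the
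contents of its boxes is
\begin{equation}
    \label{eq-content}
    \ct(\lambda)=\frac12\Bigl(\sum_i\lambda_i^2-\sum_j(\lambda'_j)^2\Bigr) \ .
\end{equation}
Let $[\lambda]$ be the corresponding irreducible representation of the
symmetric group~$\fS_m$. We use two facts.
\begin{itemize}
    \item
    The sum of all transpositions acts on~$[\lambda]$ by the
    scalar~$\ct(\lambda)$.
    \item
    Let $\mu$ be obtained by adding one box to~$\lambda$. The
    \emph{Jucys--Murphy element} $\sum_{l\leq m}(l\ \,m{+}1)$ acts on the
    $\fS_m$-submodule $[\lambda]\subset[\mu]$ by the content of the added box.
    For fixed~$\mu$, these submodules decompose~$[\mu]$.
\end{itemize}
\end{para}

\begin{lemma}
\label{lem-content}
Let $\lambda$ be a partition of~$m$.
\begin{enumerate}
    \item[\textup{(i)}] If $\lambda$ has at most $N$ rows, then
    $\ct(\lambda)\geq-Nm/2$.
    \item[\textup{(ii)}] If $\lambda$ has at most $k$ columns, where $k\geq1$,
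    then $\ct(\lambda)\leq(km-m^2/k)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use~\eqref{eq-content}. In case~(i), we have $\sum_j(\lambda_j')^2\leq Nm$. In
case~(ii), we have $\sum_i\lambda_i^2\leq km$, and
$\sum_j(\lambda_j')^2\geq m^2/k$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Flattenings}

\begin{para}[The Cauchy decomposition]
\label{para-cauchy}
For finite-dimensional spaces $B$ and~$C$, we have
\[
    \Sym^m(B\otimes C)=\bigoplus_{\lambda}\Sym_\lambda B\otimes\Sym_\lambda C \ ,
\]
where $\lambda$ runs over partitions of~$m$ with at most
$\min\{\dim B,\dim C\}$ rows. The summands are pairwise non-isomorphic
irreducible representations of $\GL(B)\times\GL(C)$. The summand indexed
by~$\lambda$ has the following two properties.
\begin{itemize}
    \item
    It lies in the $[\lambda]$-isotypic part of
    $B^{\otimes m}\otimes C^{\otimes m}$, for the action of~$\fS_m$ permuting
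    the copies of~$B$ only.
    \item
    As a space of polynomials on matrices, it contains the product of the
    leading principal minors of sizes $\lambda'_1,\lambda_2',\dotsc$. This
    product has degree~$\lambda_1$ in the top left entry.
\end{itemize}
\end{para}

\begin{para}[Partial permutations]
\label{para-partial}
For $S\subset[p]$ and $\pi\in\fS_m$, let $\pi_S$ be the unitary operator on
\[
    W^{\otimes m}=W_S^{\otimes m}\otimes W_{[p]\setminus S}^{\otimes m}
\]
that permutes the copies of~$W_S$ by~$\pi$. We write $\pi_i=\pi_{\{i\}}$.
Operators belonging to disjoint subsets of~$[p]$ commute, and $\Sym^mW$ is the
space fixed by all the operators~$\pi_{[p]}$. Define the self-adjoint operator
\[
    Z_S=\sum_{l<l'}(l\ l')_S \ .
\]
By \S\ref{para-cauchy} and Lemma~\ref{lem-content}~(i), every
$f\in\Sym^mW$ satisfies
\begin{equation}
    \label{eq-flattening}
    \langle f,Z_Sf\rangle\geq-\frac{mN_S}{2}\cdot\|f\|^2 \ .
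\end{equation}
\end{para}

\section{The width of a polynomial}

\subsection{From width to rank}

\begin{para}[The width]
Let $f\in\Sym^mW$ be non-zero. The \emph{width} of~$f$ is the largest
integer $k=w(f)$ such that $\partial_e^kf\neq0$ for some tensor $e\in V$ of
rank one, where $\partial_e$ is the directional derivative. Equivalently,
$m-w(f)$ is the multiplicity of~$f$ at a general point of the Segre variety.

Tensors of rank one span~$V$, so that $1\leq w(f)\leq m$ whenever $m\geq1$.

The next lemma turns lower bounds on the width into lower bounds on~$D(r)$.
\end{para}

\begin{lemma}
\label{lem-peeling}
Let $d\geq1$, and let $\varphi\colon(0,d]\to\mathbb R_{\geq0}$ be
non-increasing and integrable. Suppose that
$w(g)\cdot\varphi(m)\geq1$ for all $1\leq m\leq d$ and all non-zero
$g\in\Sym^mW$. If $\sigma_r$ has a non-zero equation of degree~$d$, then
\[
    r<\int_0^d\varphi(x)\,dx \ .
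\]
\end{lemma}

\begin{proof}
We show by induction on $m\leq d$ that a non-zero $f\in\Sym^mW$ is non-zero at
some tensor of rank at most $\int_0^m\varphi$. For $m=0$, take the zero tensor.

For $m\geq1$, write $k=w(f)$, and choose $e$ of rank one with
$g=\partial_e^kf\neq0$. By induction, $g(v)\neq0$ for some~$v$ of rank at most
$\int_0^{m-k}\varphi$. The polynomial $t\mapsto f(v+te)$ has non-zero $k$-th
derivative at~$0$, so $f(v+te)\neq0$ for some~$t$. The rank of $v+te$ exceeds
that of~$v$ by at most one, and
$\int_{m-k}^m\varphi\geq k\,\varphi(m)\geq1$.
\end{proof}

\subsection{Two large factors}

\begin{para}[Notation]
\label{para-abL}
We now prove the inequality behind the main theorem. Write
\[
    a=n_1\cdots n_{p-2} \ ,\qquad b=n_{p-1} \ ,\qquad
    L=\sum_{S\subset[p-2]}N_{S\cup\{p-1\}} \ .
\]
Thus $L$ is the sum of the maximal ranks of the flattenings that separate the
last two factors. We have $b\leq L\leq2^{p-2}(\dim V)^{1/2}$. For the format
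$a\times b\times c$, we have $L=b+\min\{ab,c\}\leq b+c$.
\end{para}

\begin{theorem}
\label{thm-width-two}
If a non-zero polynomial $f\in\Sym^mW$ has width~$k$, then
\[
    m\leq ak^2+Lk \ .
\]
\end{theorem}

The proof compares two estimates for the same quadratic form. The averaging
step expands a product of symmetrizers as a sum over flattenings, as in the
product test of Harrow and Montanaro~\cite{hm}.

\begin{proof}
We may assume that $m\geq1$ and $\|f\|=1$. Write $A=W_{[p-2]}$, $B=W_{p-1}$,
and $C=W_p$. Choose an orthonormal basis of each~$W_i$ with $i\leq p-2$, and
let $Y$ be the product basis of~$A$, so that $|Y|=a$. Let $\Delta_{l,l'}$ be
the orthogonal projection of~$W^{\otimes m}$ onto the span of those tensors
whose $l$-th and $l'$-th $A$-factors are the same element of~$Y$. Define the
self-adjoint operator
\[
    H_Y=\sum_{l<l'}\Delta_{l,l'}\cdot(l\ l')_{p-1} \ .
\]

We first bound $\langle f,H_Yf\rangle$ from above. Since
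$W=\bigoplus_{y\in Y}y\otimes B\otimes C$, the Cauchy decomposition gives
\begin{equation}
    \label{eq-slices}
    \Sym^mW=\bigoplus_{(\kappa^y)_{y\in Y}}\ \bigotimes_{y\in Y}
    \bigl(\Sym_{\kappa^y}B\otimes\Sym_{\kappa^y}C\bigr) \ ,
\end{equation}
where the $\kappa^y$ are partitions with $\sum_y|\kappa^y|=m$. The summands are
pairwise non-isomorphic irreducible representations of the group
$\Gamma=\prod_{y\in Y}(\GL(B)\times\GL(C))$.

The operator~$H_Y$ acts on the summand indexed by~$(\kappa^y)$ by the scalar
$\sum_y\ct(\kappa^y)$. Indeed, $W^{\otimes m}$ is the direct sum of the spaces
$\bigotimes_l(y_l\otimes B\otimes C)$, for $(y_1,\dots,y_m)\in Y^m$. On each of
these, $H_Y$ is the sum over~$y$ of all transpositions of the copies of~$B$ in
the positions~$l$ with $y_l=y$. The claim then follows from
\S\ref{para-contents} and \S\ref{para-cauchy}.

The basis $(y^*)_{y\in Y}$ dual to~$Y$ consists of decomposable tensors. Hence
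$f$ lies in the common kernel of the operators
$\partial_{y^*\otimes u\otimes v}^{\,k+1}$, for $y\in Y$, $u\in V_{p-1}$, and
$v\in V_p$. This kernel is stable under~$\Gamma$, so it is a sum of summands
of~\eqref{eq-slices}. By \S\ref{para-cauchy}, the summand indexed
by~$(\kappa^y)$ contains a polynomial of degree~$\kappa^y_1$ in the top left
entry of the $y$-th matrix, for every~$y$. Consequently, $f$ only has
components in summands where each~$\kappa^y$ has at most $k$ columns. For such
a summand, Lemma~\ref{lem-content}~(ii) and the inequality
$\sum_y|\kappa^y|^2\geq m^2/a$ give
$\sum_y\ct(\kappa^y)\leq\frac12(km-m^2/(ak))$. We conclude that
\begin{equation}
    \label{eq-upper}
    \langle f,H_Yf\rangle\leq\frac12\Bigl(km-\frac{m^2}{ak}\Bigr)
\end{equation}
for every choice of the bases.

Next, choose the bases independently according to Haar measure. For a uniformly
random unit vector $y\in W_i$, the mean of the orthogonal projection onto
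$\C\cdot y\otimes y$ is unitarily invariant, is supported on~$\Sym^2W_i$, and
has trace one. By Schur's lemma, it equals $(1+\tau)/(n_i(n_i+1))$, where
$\tau$ exchanges the two copies of~$W_i$. Summing over a basis and multiplying
over~$i$, we obtain
\[
    \mathbb E\,\Delta_{l,l'}=\prod_{i=1}^{p-2}\frac{1+(l\ l')_i}{n_i+1} \ ,
    \qquad
    \mathbb E\,H_Y=\prod_{i=1}^{p-2}\frac1{n_i+1}\cdot
    \sum_{S\subset[p-2]}Z_{S\cup\{p-1\}} \ .
\]
Since $\prod_{i\leq p-2}(n_i+1)\geq a$, the
inequality~\eqref{eq-flattening} gives
\[
    \mathbb E\,\langle f,H_Yf\rangle\geq-\frac{mL}{2a} \ .
\]
Together with~\eqref{eq-upper}, this shows that $m^2/(ak)\leq km+mL/a$.
Multiplying by $ak/m$ proves the theorem.
\end{proof}

\begin{example}[Determinants]
Let $f$ be the $k$-th power of a $b\times b$ minor of one of the $a$ matrices
into which the tensor is cut. Then $f$ has degree~$bk$ and width~$k$. Thus, a
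term linear in~$k$ is needed in Theorem~\ref{thm-width-two} when $k<b/a$. This
term is the source of the logarithm in \S\ref{para-intro-unbalanced}.
\end{example}

\subsection{Many large factors}

\begin{para}
When there are many factors of comparable size, the number~$a$ is much larger
than the flattening ranks, and Theorem~\ref{thm-width-two} says nothing about
polynomials of degree less than~$a$. We prove a second inequality for this
situation. Rather than averaging, we project onto the tensors that are
symmetric in $k$~positions in each factor separately, and use the fact that no
further position can be added.
\end{para}

\begin{theorem}
\label{thm-width-many}
If a non-zero polynomial $f\in\Sym^mW$ has width~$k$, then
\[
    m\leq k+\sum_{\varnothing\neq S\subset[p-1]}k^{|S|}\cdot N_S \ .
\]
\end{theorem}

\begin{proof}
We may assume that $m>k$. For $J\subset[m]$ and $i\in[p]$, let $\Pi_J^i$ be the
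average of the operators~$\pi_i$ over all permutations~$\pi$ of~$J$, and write
$f_J=\Pi^1_J\cdots\Pi^p_Jf$. We make two observations.

First, $f_J\neq0$ if and only if $|J|\leq k$. Indeed, write $j=|J|$. Up to a
non-zero constant, $\partial_e^jf$ is the contraction of~$f$
with~$e^{\otimes j}$ in the positions~$J$. As $e$ runs over the tensors of rank
one, the tensors $e^{\otimes j}$ span $\Sym^jV_1\otimes\dots\otimes\Sym^jV_p$.
Hence all these contractions vanish precisely when $f_J=0$.

Second, we have $f_J=\Pi^1_J\cdots\Pi_J^{p-1}f$. This is because
$\pi_pf=(\pi^{-1})_{[p-1]}f$ for every permutation~$\pi$ of~$J$, and
$(\pi^{-1})_{[p-1]}$ is absorbed by $\Pi^1_J\cdots\Pi^{p-1}_J$.

Now set $K=[k]$ and $g=f_K\neq0$. For $l\notin K$, we have
\[
    (k+1)\cdot\Pi^i_{K\cup\{l\}}
    =\Bigl(1+\sum_{j\in K}(j\ l)_i\Bigr)\cdot\Pi^i_K \ .
\]
Since $f_{K\cup\{l\}}=0$, the second observation gives
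\[
    \prod_{i=1}^{p-1}\Bigl(1+\sum_{j\in K}(j\ l)_i\Bigr)\,g=0 \ .
\]
Expanding the product and summing over $l\notin K$, we find that
\begin{equation}
    \label{eq-top}
    (m-k)\cdot g+\sum_{\varnothing\neq S\subset[p-1]}\
    \sum_{\psi\colon S\to K}T_{S,\psi}\,g=0 \ ,
    \qquad
    T_{S,\psi}=\sum_{l\notin K}\ \prod_{i\in S}(\psi(i)\ l)_i \ .
\end{equation}

Fix $S$ and~$\psi$. For each $i\in S$, take the copy of~$W_i$ in
position~$\psi(i)$. Together, these form one copy of~$W_S$. There are $m-k$
further copies of~$W_S$ in the positions outside~$K$, and $T_{S,\psi}$ is the
Jucys--Murphy element of the group~$\fS_{m-k+1}$ permuting these $m-k+1$
copies.

The tensor~$g$ is symmetric in the positions outside~$K$, that is,
$g\in W^{\otimes k}\otimes\Sym^{m-k}W$. By \S\ref{para-cauchy}, its isotypic
components for the subgroup~$\fS_{m-k}$ are indexed by partitions with at most
$N_S$~rows. A box added to such a partition has content at least~$-N_S$. By
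\S\ref{para-contents}, $g$ is therefore a sum of eigenvectors of the
self-adjoint operator~$T_{S,\psi}$ with eigenvalues at least~$-N_S$, and
\[
    \langle g,T_{S,\psi}\,g\rangle\geq-N_S\cdot\|g\|^2 \ .
\]
There are $k^{|S|}$ maps~$\psi$ for each~$S$. The theorem follows by taking the
inner product of~\eqref{eq-top} with~$g$.
\end{proof}

\section{The least degree}

\subsection{Existence of equations}

\begin{para}
\label{para-counting}
We begin with the upper bounds. These come from the usual comparison of
dimensions, used for example by Kumar and Volk~\cite{kv}, which we apply to a
suitable smaller format.

Substituting
\begin{equation}
    \label{eq-substitution}
    v=\sum_{j=1}^rv_{1,j}\otimes\dots\otimes v_{p,j}
\end{equation}
sends a homogeneous polynomial of degree~$d$ in~$v$ to a polynomial which, for
each~$i$, is homogeneous of degree~$d$ in the $rn_i$ coordinates of the
vectors~$v_{i,j}$. The kernel of this substitution consists of the equations
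of~$\sigma_r$. Moreover, a non-zero equation for a smaller format gives one for
the original format, by pulling back along surjections of the factors.
\end{para}

\begin{lemma}
\label{lem-upper}
With the notation of \S\ref{para-abL}, the following hold.
\begin{enumerate}
    \item[\textup{(i)}]
    If $a\,n_{p-2}\leq r\leq ab/2^{p+3}$, then $D(r)\leq2^{p+3}\,r^2/a$.
    \item[\textup{(ii)}]
    For fixed~$p$, if $a\,n_{p-2}=o(r)$ and $r=o(ab)$, then
    $D(r)\leq(\mathrm e+o(1))\,r^2/a$.
    \item[\textup{(iii)}]
    If $r\leq n_1^{p-1}/(3p^2)$, then $D(r)\leq2^p(3p^2r)^{p/(p-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and~(ii), we may assume that $n_p=b$. In degree~$d$, the source of the
substitution has dimension at least $(ab^2)^d/d!$, and its target has dimension
at most
\[
    Q\cdot\frac{(rb+d)^{2d}}{d!^2} \ ,
    \qquad\text{where}\quad
    Q=\prod_{i=1}^{p-2}\binom{rn_i+d-1}{d} \ .
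\]
Since $d!>(d/\mathrm e)^d$, there is a non-zero equation of degree~$d$ provided
that
\begin{equation}
    \label{eq-count}
    d\ \geq\ \mathrm e\cdot Q^{1/d}\cdot
    \Bigl(1+\frac d{rb}\Bigr)^2\cdot\frac{r^2}a \ .
\end{equation}

In case~(i), take $d=\lceil3\cdot2^{p+1}r^2/a\rceil$. Since $r^2/a\geq1$, we
have $d\leq2^{p+3}r^2/a\leq rb$. We also have
$r(n_1+\dots+n_{p-2})\leq(p-2)\,r^2/a\leq d$. Bounding each binomial
coefficient by $2^{rn_i+d}$ gives $Q\leq2^{(p-1)d}$. The right-hand side
of~\eqref{eq-count} is thus at most $\mathrm e\cdot2^{p+1}r^2/a\leq d$.

In case~(ii), fix $\varepsilon>0$ and take
$d=\lceil(\mathrm e+\varepsilon)\,r^2/a\rceil$. Then $d=o(rb)$, and $rn_i=o(d)$
for $i\leq p-2$, so that $Q^{1/d}\to1$. Hence \eqref{eq-count} eventually
holds.

For~(iii), we may assume that every factor has dimension
$u=\lceil(3p^2r)^{1/(p-1)}\rceil$. Write $M=u^p$ and $P=pru$, so that
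$t=M/P\geq3p$. The polynomials of degree at most~$M$ on~$V$ form a space of
dimension $\binom{2M}{M}\geq2^M$. Their images under~\eqref{eq-substitution}
have degree at most~$pM$ in $P$~variables, and lie in a space of dimension
\[
    \binom{P+pM}{P}\leq\bigl(\mathrm e\,(1+pt)\bigr)^P<2^{tP}=2^M \ ,
\]
where we used that $\mathrm e\,(1+t^2/3)<2^t$ for $t\geq9$. Therefore,
$D(r)\leq u^p$, which gives the stated bound.
\end{proof}

\subsection{The main theorems}

\begin{theorem}
\label{thm-main}
Let $p\geq3$ and $n_1\leq\dots\leq n_p$. Let $a,b,L$ be as in
\S\ref{para-abL}, and write $\ell=L\,(1+\log ab)$. For $\ell\leq r\leq ab$, we
have
\begin{equation}
    \label{eq-main}
    D(r)\geq\frac{(r-\ell)^2}{4a} \ .
\end{equation}
In particular, if $\max\{2\ell,\ a\,n_{p-2}\}\leq r\leq ab/2^{p+3}$, then
\[
    \frac{r^2}{16a}\leq D(r)\leq2^{p+3}\cdot\frac{r^2}{a} \ .
\]
For fixed~$p$, along any sequence of formats and ranks with
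$\ell+a\,n_{p-2}=o(r)$ and $r=o(ab)$, we have
\[
    \Bigl(\frac14-o(1)\Bigr)\cdot\frac{r^2}a\leq D(r)
    \leq\bigl(\mathrm e+o(1)\bigr)\cdot\frac{r^2}a \ .
\]
\end{theorem}

\begin{proof}
Let $g$ be a non-zero homogeneous polynomial of degree $m\geq1$ and width~$k$.
By Theorem~\ref{thm-width-two}, $k$ is at least the positive root of
$ax^2+Lx=m$. Hence
\[
    \frac1k\leq\frac{L+\sqrt{L^2+4am}}{2m}\leq\frac Lm+\sqrt{\frac am} \ .
\]
Since also $1/k\leq1$, Lemma~\ref{lem-peeling} applies with
$\varphi(x)=\min\{1,L/x\}+\sqrt{a/x}$. The degree~$d$ of any non-zero
homogeneous equation of~$\sigma_r$ therefore satisfies
\[
    r<2\sqrt{ad}+L\,\bigl(1+\log^+(d/L)\bigr) \ .
\]
If $d>r^2/a$, then $d$ exceeds the right-hand side of~\eqref{eq-main}.
Otherwise, using $L\geq b$ and $r\leq ab$, we have $d/L\leq ab$, so that
$r<2\sqrt{ad}+\ell$. This proves~\eqref{eq-main}.

The remaining statements follow from~\eqref{eq-main} and
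Lemma~\ref{lem-upper}~(i) and~(ii).
\end{proof}

\begin{theorem}
\label{thm-balanced}
Let $V=(\C^n)^{\otimes p}$ with $p\geq3$. For all $r\geq1$, we have
\[
    D(r)>\frac r{32}\cdot
    \Bigl(\frac{r}{n^{\lfloor p/2\rfloor}}\Bigr)^{1/(\lceil p/2\rceil-1)} \ .
\]
\end{theorem}

By Lemma~\ref{lem-upper}~(iii), for fixed~$p$ and $r=n^{\theta+o(1)}$ with
$\lfloor p/2\rfloor<\theta<p-1$, we thus have
\[
    \frac{\theta-\lfloor p/2\rfloor}{\lceil p/2\rceil-1}-o(1)
    \ \leq\ \log_n\frac{D(r)}{r}\ \leq\ \frac{\theta}{p-1}+o(1) \ .
\]

\begin{proof}
Write $N=n^{\lfloor p/2\rfloor}$, $s=\lceil p/2\rceil\geq2$, and
$M=2^{p-1}N$. Every tensor has rank at most~$n^{p-1}$, so we may assume that
$r<n^{p-1}$. The asserted bound is then less than~$n^p$, and it is enough to
consider equations of degree $d\leq n^p$.

We claim that a non-zero homogeneous polynomial of degree $1\leq m\leq n^p$ and
width~$k$ satisfies $m\leq Mk^s$. If $k>n$, this holds because $n^p=Nn^s$. If
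$k\leq n$, then for all $1\leq j\leq p-1$, we have
\[
    k^j\cdot n^{\min\{j,\,p-j\}}\leq k^sN \ .
\]
This is clear for $j\leq s$, and for $j>s$, the left-hand side equals
$(k/n)^{j-s}\cdot k^sN$. The right-hand side in Theorem~\ref{thm-width-many} is
thus a sum of $2^{p-1}$ terms, each at most $k^sN$, which proves the claim.

We apply Lemma~\ref{lem-peeling} with $\varphi(x)=(M/x)^{1/s}$, and obtain
\[
    r<\frac s{s-1}\cdot M^{1/s}d^{1-1/s}\leq2M^{1/s}d^{1-1/s} \ .
\]
In other words, $d>(r/2)\cdot(r/(2^pN))^{1/(s-1)}$. Finally, we have
$p/(s-1)\leq2s/(s-1)\leq4$, so that $2^{p/(s-1)}\leq16$.
\end{proof}

\subsection{Consequences}

\begin{para}[Multiplicity obstructions]
In the approach to border rank of B\"urgisser and Ikenmeyer~\cite{bi}, one
looks for an irreducible representation of $\prod_i\GL(V_i)$ whose multiplicity
in the coordinate ring of an orbit closure is larger than its multiplicity
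in~$\C[\sigma_r]$.

For $d<D(r)$, we have $\C[\sigma_r]_d=\Sym^dW$. The multiplicities in this
degree are then the full Kronecker coefficients, and no such representation
exists for any tensor. Theorems~\ref{thm-main} and~\ref{thm-balanced} are
therefore also lower bounds on the degree of occurrence and multiplicity
obstructions.
\end{para}

\begin{example}[Forms]
Let $D^{\mathrm{sym}}(r)$ be the least degree of a non-zero polynomial on
$\Sym^p\C^n$ vanishing on all sums of $r$~powers of linear forms. The
multiplication map $(\C^n)^{\otimes p}\to\Sym^p\C^n$ is surjective, and by the
polarization identity, it sends a tensor of rank one to a sum of $2^{p-1}$
powers. Pulling back equations gives
\[
    D^{\mathrm{sym}}(r)\geq D\bigl(\lfloor r/2^{p-1}\rfloor\bigr) \ .
\]
By Theorem~\ref{thm-balanced}, for each $p\geq3$, there is a constant $c_p>0$
such that
\[
    D^{\mathrm{sym}}(r)\geq c_p\cdot r\cdot
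    \bigl(r/n^{\lfloor p/2\rfloor}\bigr)^{1/(\lceil p/2\rceil-1)}
\]
for all $n$ and~$r$. For instance, equations for the border Waring rank of
quartics have degree at least $c_4\,r^2/n^2$, and those for quintics have
degree at least $c_5\,r^{3/2}/n$.
\end{example}

\begin{example}[Systems of quadrics]
Let $a\leq b$, and let $D^{\mathrm{quad}}(r)$ be the least degree of a non-zero
polynomial on $\C^a\otimes\Sym^2\C^b$ vanishing on all sums of $r$~tensors of
the form $u\otimes v^2$. As in the previous example, we have
$D^{\mathrm{quad}}(r)\geq D(\lfloor r/2\rfloor)$, where the right-hand side
refers to the format $a\times b\times b$.

For an upper bound, we argue as in \S\ref{para-counting}. In a degree~$d$ with
$ra\leq d\leq rb$, the source of the substitution has dimension at least
$(ab^2/2)^d/d!$, and its target has dimension
\[
    \binom{ra+d-1}{d}\binom{rb+2d-1}{2d}\leq4^d\cdot\frac{(3rb)^{2d}}{d!^2} \ .
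\]
The first number is larger than the second when $d\geq216\,r^2/a$. Combining
this with Theorem~\ref{thm-main}, we see that there is an absolute constant~$C$
such that $D^{\mathrm{quad}}(r)$ is of exact order $r^2/a$ in the range
$\max\{a^2,\ Cb\log 2b\}\leq r\leq ab/C$.
\end{example}

\end{document}
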